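\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathsf E}

\title[Mean-field limit for Coulomb particles over arbitrary times]
{Mean-field limit for Coulomb particles over arbitrary times:
a large-angle cutoff at the minimal interparticle distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

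\begin{abstract}
We study $N$ deterministic particles in $\R^3$ with Coulomb or Newton interaction
and independent initial data. We prove convergence to the Vlasov--Poisson equation
on every bounded time interval, with no smallness condition, when the potential is
regularized only in encounters with deflection angle of order at least
$N^{-1/3-\eps}$. For pairs with relative speed of order one this is a cutoff at
distance $N^{-2/3+\eps}$, which is the scale of the smallest distance between
particles. The best cutoff previously available for arbitrary times,
$N^{-5/12+\eps}$, is needed only for the slowest pairs. All but $N^{2/3+3\eps}$
particles feel the exact force throughout the evolution. The proof propagates a
bound on the likelihood of the particle system through short time windows. The
problem without any cutoff remains open for large times.
\end{abstract}

\maketitle

\noindent\textit{Keywords:} Vlasov--Poisson equation; mean-field limit;
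propagation of chaos.

\noindent\textit{2020 MSC:} 35Q83; 82C22; 70F10; 60E15.

\section{Introduction}

\subsection{Physical model and motivations}
A plasma or a galaxy is described at the microscopic level by Newton's equations
\begin{equation}\label{newton}
\dot X_i=V_i,\qquad \dot V_i=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad
K(x)=\pm\frac{x}{|x|^3},
\end{equation}
for $Z_i=(X_i,V_i)\in\R^6$, $1\le i\le N$. When the initial states are independent
with density $f_0$, the particles are expected to follow the Vlasov--Poisson equation
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad
E_t(x)=\int_{\R^6}K(x-x')f_t(x',v')\dd x'\dd v'.
\end{equation}
To justify this limit on a prescribed time interval is a classical open problem.
The usual way to approach it is to smooth $K$ below a length which tends to zero
with $N$, and to make this length as small as possible.

Three scales serve as landmarks. At a given time, a typical particle is at distance
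$N^{-1/3}$ from its nearest neighbour. In a unit of time, it passes within
$N^{-1/2}$ of another particle. Finally, the closest pair in the whole system at a
given time is at distance $N^{-2/3}$. Our aim is to reach the third scale.

Two particles with relative velocity $w$ and impact parameter $b$ are deflected by
an angle of order $(Nb|w|^2)^{-1}$. We modify the interaction only where this angle
is at least of order
\[
\theta=N^{-1/3-\eps}.
\]
This leads to the cutoff radius
\begin{equation}\label{lmin}
\ell^{\min}(w)=N^{-2/3+\eps}\bigl(1+m(w)^{-2}\bigr),\qquad
m(w)=\bigl(|w|^2+N^{-1/4}\bigr)^{1/2}.
\end{equation}
It is of order $N^{-2/3+\eps}$ for a typical pair and never exceeds
$2N^{-5/12+\eps}$. The regularized system is deterministic and Hamiltonian.

\subsection{Formal derivation}
Particles deviate from the characteristics of \eqref{VP} by about $N^{-1/2}$ in a
unit of time. Characteristics issued at time zero therefore cannot predict
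encounters at smaller distances. We restart them after each window of length
$\tau\ll1$, and use Liouville's theorem to recover independence.

Suppose that, outside an event of small probability, the law of the particles at
time $t$ is at most $e^Af_t^{\otimes N}$. Any property which fails with probability
much smaller than $e^{-A}$ for independent particles then holds for the true
system. During the next window, $A$ increases by
\[
\cW=\sum_i\bigl[\log f_t(Z_i(t))-\log f_{t+\tau}(Z_i(t+\tau))\bigr].
\]
At leading order, $\cW$ is a centered sum over pairs. Its deviations of probability
$e^{-A}$ have size, up to logarithms in the first term,
\[
\sqrt{A\tau}+A\tau+A^2\theta .
\]
These terms come from Gaussian fluctuations, from macroscopic fluctuations of the
field, and from the simultaneous encounter of $A$ particles. A Gronwall argument
closes if the sum is $O(A\tau)$, that is, if $A\gg1/\tau$ and $A\theta\ll\tau$.
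Moreover, about $N\tau^4$ encounters per window are mispredicted, and each may
contribute $\theta$. Requiring $N\tau^4\theta\ll A\tau$ as well leads to
$\tau\approx N^{-1/6}$, $A\approx N^{1/6}$ and $\theta\ll N^{-1/3}$.

\subsection{Rescaled deviations}
Inside a window, let $\bar z_i=(\bar x_i,\bar v_i)$ be the characteristic which
starts at the same point as $Z_i$. We work with
\begin{equation}\label{zeta}
\zeta_i=\Bigl(\frac{X_i-\bar x_i}{\tau},\,V_i-\bar v_i\Bigr).
\end{equation}
In these variables, one encounter can amplify a deviation by almost $N^{1/6}$, so
the dynamics is not a uniformly small perturbation. We show that strong encounters
form small groups, that few of these groups are mispredicted, and that the response
of the others to the background fluctuations cancels in $\cW$.

Let us place this work in the literature. Lipschitz forces were treated in
\cite{BH,Dob}, and forces of size $|x|^{-\alpha}$ with $\alpha<1$ in \cite{HJ}.
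Duality methods cover square integrable forces \cite{BDJ} and the Coulomb force in
dimension two \cite{DJ}. With a vanishing noise, they reach all sub-Coulomb forces
in dimension three \cite{NN}. For the deterministic Coulomb system in dimension
three and arbitrary times, the cutoff was lowered to $N^{-1/3+\eps}$ by Lazarovici
and Pickl \cite{LP}, to $N^{-7/18+\eps}$ by Gra\ss{} \cite{Gr}, and to
$N^{-5/12+\eps}$ by Feistl-Held and Pickl \cite{FP}. The last result is the closest
to ours. All three cutoffs exceed $N^{-1/2}$, so a typical particle crosses the
regularized region many times. Recently, He and Lin \cite{HL1,HL2} removed the
cutoff entirely on a short interval $[0,T_0(f_0)]$. In the repulsive case they also
reach a given longer time, after a dilution of the data which depends on that time.
Their result and ours do not contain each other.

We borrow several ideas. The quantity $\cW$ is a pathwise form of the production of
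the relative entropy used by Jabin and Wang \cite{JW}. Averaging a singular force
over short windows goes back to Hauray and Jabin (see \cite{HJ}). Encounters are
sorted by distance and speed in \cite{Gr,FP}, and a graph of strong encounters with
small components is used in \cite{HL1}. On the probabilistic side we rely on the
deletion method \cite{JR}, on decoupling by a random subset of labels (see
\cite{dPG}), and on the inequalities of \cite{GLZ,Tal}.

Section \ref{sec:2} gives the assumptions and the main result. Section \ref{sec:3}
collects estimates on a single window, and Section \ref{sec:4} contains the proof of
Theorem \ref{main}. The appendices contain a regularity lemma and the concentration
inequalities.

\section{Mathematical setting \& main results}\label{sec:2}

\subsection{Mathematical setting}
Fix $\eps\in(0,1/20]$ and a sign in \eqref{newton}. Let $\ell=\ell_N$ be a smooth
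even function on $\R^3$ such that, for some $C_0$ independent of $N$,
\begin{equation}\label{hyp:l}
\ell^{\min}\le\ell\le2N^{-5/12+\eps},\qquad
|\nabla^k\ell|\le C_0\,\ell\,m^{-k}\quad(k=1,2,3).
\end{equation}
Both $\ell^{\min}$ and the constant $2N^{-5/12+\eps}$ are admissible. Let
$\Phi\in C^\infty(\R^3)$ be radial with $\Phi(x)=\pm1/|x|$ for $|x|\ge1$, and set
\[
\phi(x,w)=\frac1{\ell(w)}\,\Phi\Bigl(\frac{x}{\ell(w)}\Bigr).
\]
Thus $\phi=\pm1/|x|$ as soon as $|x|\ge\ell(w)$. The Hamiltonian
$\frac12\sum_i|V_i|^2+\frac1N\sum_{i<j}\phi(Z_i-Z_j)$ gives
\begin{equation}\label{sys}
\dot X_i=V_i+\frac1N\sum_{j\ne i}\nabla_w\phi(Z_i-Z_j),\qquad
\dot V_i=-\frac1N\sum_{j\ne i}\nabla_x\phi(Z_i-Z_j).
\end{equation}
For each $N$ this vector field is globally Lipschitz, and its flow preserves
Lebesgue measure. We say that particle $i$ \emph{feels the cutoff} at a given time
if $|X_i-X_j|<\ell(V_i-V_j)$ for some $j\ne i$. At all other times its equations are
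exactly \eqref{newton}.

The initial states are independent, with a probability density $f_0$ such that
\begin{equation}\label{hyp:f}
f_0\in C_c^\infty(\R^6),\qquad f_0^{\,\delta}\ \text{is Lipschitz for every }
\delta\in(0,1).
\end{equation}
This holds for the usual bump functions. A condition of the same kind appears in
\cite{NN}. For either sign, \eqref{VP} has a unique global smooth solution, with
bounded support on bounded time intervals \cite{Pf}. On such intervals $E$ has
bounded derivatives, and the characteristic flow is Lipschitz and preserves volume.

Let $\Omega_0$ be a ball containing the $1$-neighbourhood of the support of $f_0$,
and let $\Omega_t$ be its image by the characteristic flow. We define
\[
g_t=f_t+\frac1N,\qquad \mu_t=\frac{g_t\one_{\Omega_t}}{1+|\Omega_0|/N}.
\]
Both $g_t$ and the probability density $\mu_t$ are transported by this flow.

\begin{lemma}\label{lem:g}
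For all $T,\delta>0$ there is $C$ such that, for $t\le T$ and all $N$,
\[
|\nabla f_t|^2\le Cf_t,\qquad |\nabla\log g_t|+|\nabla^2\log g_t|\le CN^\delta
\quad\text{on }\R^6.
\]
\end{lemma}
The proof is given in Appendix \ref{app:g}.

\subsection{Main results}
Let $\bar Z_i$ be the characteristic of \eqref{VP} issued from $Z_i(0)$, and let
$F_{N,k}(t)$ be the density of $(Z_1(t),\dots,Z_k(t))$.

\begin{theorem}\label{main}
Assume \eqref{hyp:l} and \eqref{hyp:f}, let $T>0$, and set
$\Delta_i=\sup_{t\le T}|Z_i(t)-\bar Z_i(t)|$. For $N$ large enough, the following
holds with probability at least $1-\exp(-N^{1/6})$:
\begin{equation}\label{main:1}
\max_i\Delta_i\le N^{-\eps/2},\qquad
\Bigl(\frac1N\sum_i\Delta_i^2\Bigr)^{1/2}\le N^{-1/3+\eps}.
\end{equation}
If $\ell=\ell^{\min}$, then on the same event at most $N^{2/3+3\eps}$ particles feel
the cutoff during $[0,T]$. Moreover, there is $C$, independent of $N$ and $k$, such
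that
\begin{equation}\label{main:2}
\|F_{N,k}(T)-f_T^{\otimes k}\|_{L^1}\le C\sqrt{k\,N^{-5/6+\eps}},\qquad 1\le k\le N.
\end{equation}
\end{theorem}

The theorem has two limitations. It does not remove the cutoff. It also does not
allow a cutoff $N^{-2/3+\eps}$ that is independent of the velocity, since slow pairs
require the larger radius in \eqref{lmin}.

The trajectory error is much smaller than the sampling error of the initial data.
The empirical measure therefore converges at the same rate as at time zero.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, for $N$ large and all $L\ge2$,
\[
\PP\Bigl(\sup_{t\le T}W_2\Bigl(\frac1N\sum_i\delta_{Z_i(t)},f_t\Bigr)
\ge LN^{-1/6}\Bigr)\le\frac C{L^2}+\exp(-N^{1/6}),
\]
where $W_2$ is the Wasserstein distance of order two.
\end{corollary}

\begin{proof}
By \eqref{main:1} and the Lipschitz bound on the characteristic flow, the distance
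at time $t$ is at most $N^{-1/3+\eps}$ plus $C$ times the distance at time zero. For
a compactly supported law in $\R^6$, the square of the latter has expectation at
most $CN^{-1/3}$ \cite[Theorem 1]{FG}. Markov's inequality concludes.
\end{proof}

\section{A priori estimates}\label{sec:3}

From now on $N$ is large, and constants $c,C$ depend only on $f_0,T,\Phi,C_0,\eps$.
We write $a\asymp b$ for $cb\le a\le Cb$, and $a\lesssim b$ for $a\le N^{o(1)}b$,
where $o(1)$ is a deterministic sequence depending only on the same data. We fix
\begin{equation}\label{param}
\eta=\frac\eps{10},\qquad \tfrac12N^{-1/6}\le\tau\le N^{-1/6},\qquad
N^{1/6+\eta}\le A\le N^{1/6+2\eta},\qquad\lambda=N^{-1/2+3\eta}.
\end{equation}
In particular $A\theta\le N^{-1/6-8\eta}$ and $A^2\theta\le N^{-6\eta}$.

We study one window $[t_0,t_0+\tau]\subset[0,T]$, and shift time so that it becomes
$[0,\tau]$. We write $\mu,\Omega$ for $\mu_{t_0},\Omega_{t_0}$. The system
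\eqref{sys} starts from independent points $z_1,\dots,z_N$ with law $\mu$. The
characteristic issued from $z$ is $\bar z(s)$, and $\|\cdot\|$ is the supremum norm
in time. Integrals with no measure indicated are over the window.

Let $\partial=(\tau\nabla_x,\nabla_v)$ be the gradient in the variables
\eqref{zeta}, and set
\[
B=(\tau^{-1}\nabla_w\phi,-\nabla_x\phi),\quad B'=\partial B,\quad
\sE=(0,E),\quad\sE'=\partial\sE,\quad q=\partial\log g .
\]
The field $B$ is odd, and $|q|\lesssim1$ by Lemma \ref{lem:g}. We write
\[
B_{ij}=\tfrac1NB(Z_i-Z_j),\qquad \bar B_{ij}=\tfrac1NB(\bar z_i-\bar z_j),\qquad
\bar B'_{ij}=\tfrac1NB'(\bar z_i-\bar z_j),
\]
and $\sE_i,\sE'_i,q_i$ for the values along $\bar z_i$. The same notation is used
with points $z,z'\in\Omega$ in place of labels. Then \eqref{sys} becomes
\begin{equation}\label{duhamel}
\zeta_i=\cI\Bigl[\sum_{j\ne i}B_{ij}-\sE_i\Bigr],\qquad
\cI[(a,b)](s)=\int_0^s\Bigl(a(s')+\frac{s-s'}\tau\,b(s'),\ b(s')\Bigr)\dd s',
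\end{equation}
and $\|\cI h\|\le2\int|h|$.

\subsection{The regularized force}
By the chain rule and \eqref{hyp:l},
\begin{equation}\label{kernel}
|\nabla_x^j\nabla_w^k\phi|\le C\,(\ell/m)^k(\ell+|x|)^{-1-j-k}\quad(j+k\le3),
\qquad \ell/m\le\tau .
\end{equation}
Hence $|\partial^kB|\le C\tau^k(\ell+|x|)^{-2-k}$ for $k\le2$. Since
$N\ell m\ge1/\theta$, we also have
\begin{equation}\label{drift}
\tfrac1N|\nabla_w\phi|\le C\theta\,\one_{|x|<\ell(w)}.
\end{equation}
As $m\ge N^{-1/8}\gg\tau$, changing $w$ by $O(\tau)$ changes $m$ and $\ell$ by a
factor $1+o(1)$. The lower bound in \eqref{hyp:l} gives
\begin{equation}\label{dicho}
\begin{cases}
N\ell(w)|w|\ge c/\theta,&\text{if }|w|\ge N^{-1/4},\\
\ell(w)\ge cN^{-5/12+\eps}\ \text{ and }\ N\ell(w)^2/\tau\ge c/\theta,
&\text{if }|w|\le N^{-1/8}.
\end{cases}
\end{equation}

\begin{lemma}[Consistency and cancellation]\label{lem:cons}
For $s\in[0,\tau]$ and $z\in\Omega_s$,
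\[
\int B(z-z')\dd\mu_s(z')=\sE(z)+O(N^{-5/9}),\qquad
\int B'(z-z')\dd\mu_s(z')=\sE'(z)+O(N^{-5/9}).
\]
Moreover, $\int q\cdot\sE\dd\mu_s=0$, and for all $z',\omega\in\R^6$,
\[
\int q(z)\cdot B(z-z')\dd\mu_s(z)=0,\qquad
\int q(z)\cdot B'(z-z')\omega\dd\mu_s(z)=0 .
\]
\end{lemma}

\begin{proof}
In the first two integrals, replacing $\mu_s$ by $f_s$ costs $O(N^{-1}\log N)$. The
difference $B-(0,K)$ is supported in $|x|\le\ell(w)$. Its second component is odd in
$x$ and bounded by $C|x|^{-2}$. Its first component is bounded by $C/(\tau m\ell)$.
Its convolution with a fixed function of class $C_c^1$ is therefore
$O(\tau^{-1}\sup\ell^2)=O(N^{-2/3+2\eps})$. We apply this to $f_s$ and to
$\partial f_s$.

Next, $q\mu_s$ is a constant multiple of $\partial f_s$. The fields $(0,E)$ and
$(\nabla_w\phi,-\nabla_x\phi)$ are divergence free, so integration by parts gives
the first two cancellations. The last one follows by differentiating in $z'$.
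\end{proof}

\subsection{Geometry of an encounter}
For $z,z'\in\Omega$, let $(x(s),w(s))=\bar z(s)-\bar z'(s)$. Let $s_*$ be the first
minimum point of $|x|$ on $[0,\tau]$, and put $x_*=x(s_*)$, $w_*=w(s_*)$. We define
the symmetric functions of $(z,z')$
\begin{gather*}
r=|x_*|+\ell(w_*),\qquad u=|w_*|+\frac r\tau,\qquad\rho(s)=r+u|s-s_*|,\\
\kappa=\frac1{Nru},\qquad\gamma=\frac{\tau\kappa}r+N\tau\kappa^2,\qquad
\sigma=\frac\kappa\gamma .
\end{gather*}
Here $\kappa$ measures the impulse exchanged, $\gamma$ its sensitivity to a
deviation, and $\sigma$ the largest deviation for which the encounter remains
predictable.

Since $|\ddot x|\le C|x|$, the path $x(s)$ differs from $x_*+(s-s_*)w_*$ by at most
$C\tau^2(|x_*|+|s-s_*||w_*|)$. By minimality, $(s-s_*)\,x_*\cdot w_*\ge0$ on
$[0,\tau]$. Also $|w(s)-w_*|\le C\tau\rho(s)\le C\tau$. Hence
$\ell(w(s))+|x(s)|\asymp\rho(s)$. For a small constant $c_0$, we then have
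$\ell(w)+|x|\asymp\rho(s)$ throughout the convex \emph{tube}
\[
|x-x(s)|\le2c_0\rho(s),\qquad|w-w(s)|\le2\tau .
\]
Direct integration gives
\begin{equation}\label{timeint}
\frac1N\int\rho^{-k}\le C\kappa r^{2-k}\quad(k=2,3,4),\qquad
\frac1N\int\rho^{-1}\le C\kappa r\log N.
\end{equation}
In particular $\int|\bar B_{zz'}|\le C\kappa$. We also have
\begin{equation}\label{ranges}
u\ge cN^{-1/4},\quad\frac{c\tau}N\le\kappa\le C\theta,\quad
\gamma\ge\frac{c\tau^2}N,\quad\sigma\le\frac r\tau,\quad
N\tau\kappa\le\frac1\sigma\le C(1+N\tau\kappa).
\end{equation}
The lower bound on $u$ and the upper bound on $\kappa$ follow from \eqref{dicho}.
For the last inequality, either $\tau/r\le1$, or $u\le C$ and
$\tau/r=N\tau\kappa u$. The others follow from the definitions.

We call a pair \emph{weak}, \emph{medium} or \emph{strong} according to the size of
$\kappa$. By \eqref{ranges},
\begin{equation}\label{classes}
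\begin{array}{llll}
\text{weak:}&\kappa<N^{-2/3},&\sigma\ge cN^{-1/6},&\gamma\le CN^{-1/2},\\
\text{medium:}&N^{-2/3}\le\kappa<N^{-1/2},&\sigma\ge cN^{-1/3},&
\gamma\le CN^{-1/6},\\
\text{strong:}&\kappa\ge N^{-1/2},&\sigma\ge cN^{-1/2+\eps},&
\gamma\le CN^{1/6-2\eps}.
\end{array}
\end{equation}
For medium and strong pairs, $\sigma\asymp(N\tau\kappa)^{-1}$ and
$\gamma\asymp N\tau\kappa^2$. Finally, a pair is \emph{close} if its tube meets the
region $|x|\le\ell(w)$ at some time. Then $r\le C\ell(w_*)$, so that
$\kappa\ge cN^{-7/12-\eps}$. Thus a close pair is never weak.

\begin{lemma}[Moments]\label{lem:mom}
Uniformly in $z\in\Omega$,
\[
\int\kappa\dd\mu(z')\lesssim\frac\tau N,\qquad
\int\kappa^2(1+u^{-1})\dd\mu(z')\lesssim\frac\tau{N^2},\qquad
\int\gamma\dd\mu(z')\lesssim\frac{\tau^2}N .
\]
If $\ell=\ell^{\min}$, then
$\mu\{z':(z,z')\text{ is close}\}\lesssim\tau N^{-4/3+2\eps}$.
\end{lemma}

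\begin{proof}
We claim that
\begin{equation}\label{volume}
\mu\{z':r\le R,\ u\le U\}\le C\tau R^2U\min(U,1)^3 .
\end{equation}
Since $r\le\tau u$, we may assume $R\le\tau U$. Take a time grid of mesh $R/U$. It
has at most $C\tau U/R$ points. At the grid time nearest to $s_*$ we have $|x|\le CR$
and $|w|\le CU$. As $\mu_s$ is bounded with bounded support, this has probability at
most $CR^3\min(U,1)^3$ at each grid time. This proves \eqref{volume}.

The three integrals follow by summing over the $O(\log^2N)$ dyadic values of
$(r,u)$. If $\ell=\ell^{\min}$, a close pair with $m(w_*)\asymp M$ has
$r\le CN^{-2/3+\eps}M^{-2}$ and $u\le CM$. We apply \eqref{volume} and sum over
dyadic $M$.
\end{proof}

We now compare the true impulse of a pair with the predicted one.

\begin{lemma}[Impulse of a pair]\label{lem:pair}
The following holds on every interval $[0,s_1]\subset[0,\tau]$, with norms and
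integrals taken over this interval.
\begin{enumerate}
\item[(a)] If $\|\zeta_k\|\le\tau$ and $\|\dot X_k-V_k\|\le\tau$ for $k=i,j$, then
$\int|B_{ij}|\le C\theta$.
\item[(b)] If $\|\zeta_i\|+\|\zeta_j\|\le\min(c_0\sigma_{ij},\tau)$, then $Z_i-Z_j$
stays in the tube, and
\[
\int|B_{ij}-\bar B_{ij}|\le C\gamma_{ij}(\|\zeta_i\|+\|\zeta_j\|)\le C\kappa_{ij}.
\]
\item[(c)] If $\zeta_i-\zeta_j=2\cI B_{ij}+\omega+\omega'$ with
$\|\omega\|+\|\omega'\|\le\min(c_0\sigma_{ij},\tau)$, then $Z_i-Z_j$ stays in the
tube, $\int|B_{ij}|\le C_1\kappa_{ij}$ for a constant $C_1$, and
\[
\int|B_{ij}-\bar B_{ij}-\bar B'_{ij}\omega|\lesssim
\frac{\tau^2}N\int\frac{|\omega|^2}{\rho_{ij}^4}+\gamma_{ij}\|\omega'\|
+\frac{\kappa_{ij}^2}{u_{ij}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $V_i-V_j$ and $\dot X_i-\dot X_j$ are within $C_2\tau$ of $w_*$, for a
constant $C_2\ge1$. Hence $\ell(V_i-V_j)\asymp\ell(w_*)$. If $|w_*|\ge2C_2\tau$, the
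component of $X_i-X_j$ along $w_*$ increases at speed at least $|w_*|/2$. The
integral is then at most $C/(N\ell(w_*)|w_*|)$. Otherwise it is at most
$C\tau/(N\ell(w_*)^2)$. In both cases \eqref{dicho} applies.

(b) The pair stays in the tube because $\tau\sigma\le r$. There
$|B'|\le C\tau\rho^{-3}$, and we use \eqref{timeint}.

(c) In the tube we have $\ell/m\le Cr/u$, because $|w_*|\le m(w_*)$ and
$\ell/m\le\tau$. Write $2\cI B_{ij}=(x^\circ/\tau,w^\circ)$. As long as the pair
stays in the tube, \eqref{kernel} and \eqref{timeint} give
$\int|B_{ij}|\le C_1\kappa$ and $|w^\circ|\le C\kappa$. Since
$u|s-s'|\le\rho(s)+\rho(s')$, they also give
\[
|x^\circ(s)|\le\frac CN\int_0^s\Bigl(\frac ru+s-s'\Bigr)\frac{\dd s'}{\rho(s')^2}
\le C\,\frac\kappa u\,\rho(s)\log N .
\]
By \eqref{ranges}, $\kappa/u\le CN^{-1/12}$ and $\kappa\ll\tau$. By continuity, the
pair cannot leave the tube.

We now add the three displacements one after the other. Taylor's formula with
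$|\partial^2B|\le C\tau^2\rho^{-4}$ gives the term in $\omega$. Adding $\omega'$
costs $C\gamma\|\omega'\|$. Adding $(x^\circ,w^\circ)$ costs at most
\[
\frac CN\int\rho^{-3}\Bigl(|x^\circ|+\frac ru|w^\circ|\Bigr)\lesssim\frac{\kappa^2}u .
\qedhere
\]
\end{proof}

\subsection{Typical configurations}
The first order deviation caused by the pairs that are not strong is built from
\[
d(z,z')=\one_{\kappa<N^{-1/2}}\,\cI\bar B_{zz'}
-\int\one_{\kappa(z,z'')<N^{-1/2}}\,\cI\bar B_{zz''}\dd\mu(z'').
\]
The centering term has norm $\lesssim\tau/N$, so that
$\|d\|\lesssim\min(\kappa,N^{-1/2})$. We set $d_{ik}=d(z_i,z_k)$ and
\begin{gather*}
\xi_i=\sum_{k\ne i}d_{ik},\qquad\xi_{ij}=\xi_i-d_{ij},\qquad
\xi'_{ij}=\zeta_i-\cI B_{ij}-\xi_{ij},\\
R_{ik}=\int\bigl|B_{ik}-\one_{\kappa_{ik}<N^{-1/2}}\bar B_{ik}\bigr| .
\end{gather*}
By Lemma \ref{lem:mom},
$N\int\kappa\one_{\kappa\ge N^{-1/2}}\dd\mu\lesssim N^{-2/3}$. Together with
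\eqref{duhamel} and Lemma \ref{lem:cons}, this gives
\begin{equation}\label{decomp}
\|\zeta_i-\xi_i\|\lesssim N^{-2/3}+\sum_{k\ne i}R_{ik},\qquad
\|\xi'_{ij}\|\lesssim N^{-2/3}+\sum_{k\ne i,j}R_{ik}.
\end{equation}
These bounds also hold on every interval $[0,s_1]$. We regard pairs of labels as
the edges of a graph.

\begin{proposition}\label{prop:typ}
The following holds with probability at least $1-e^{-2A}$. Every label $i$ belongs
to at most $CA$ edges that are not weak, and
\begin{equation}\label{all}
\sum_{j:\,ij\text{ weak}}\gamma_{ij}\lesssim N^{-1/3+2\eta},\qquad
\|\xi_i\|\lesssim N^{-1/2+2\eta}+\sum_{j:\,ij\text{ medium}}\kappa_{ij}.
\end{equation}
Moreover, there is a set $S$ of labels with $|S|\lesssim A$ such that:
\begin{enumerate}
\item[(i)] for $i\notin S$ and $h\ge N^{-2/3}$, we have
$\#\{j\notin S:\kappa_{ij}\ge h\}\lesssim1+\tau/(Nh^2)$;
\item[(ii)] the components of the graph of strong edges in $S^c$ have at most $7$
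vertices;
\item[(iii)] with sums over distinct labels in $S^c$,
\[
\sum_{i,j}\kappa_{ij}^2(1+u_{ij}^{-1})\lesssim1,\qquad
\sum_{i,j}\gamma_{ij}\lesssim N^{2/3},\qquad
\sum_{i,j,k}\gamma_{ij}\gamma_{ik}\lesssim N^{1/3};
\]
\item[(iv)] if $\ell=\ell^{\min}$, the number of close pairs in $S^c$ is
$\lesssim\tau N^{2/3+2\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:mom} provides numbers $\nu_h\lesssim\tau/(Nh^2)$ such that
$N\mu\{z':\kappa\ge h\}\le\nu_h$ for all $z$. We first condition on $z_i$ and apply
Bernstein's inequality at probability level $e^{-3A}$.

The number of edges at $i$ that are not weak has mean $\lesssim N^{1/6}$, so it is at
most $CA$. The first sum in \eqref{all} is $\lesssim\tau^2+AN^{-1/2}$. The centered
contribution of the weak edges to a coordinate of $\xi_i(s)$ is
$\lesssim\sqrt{A\tau/N}+AN^{-2/3}$. This contribution is $CN^2$-Lipschitz in $s$, so
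it suffices to consider a time grid of mesh $N^{-3}$. The centering of the medium
edges is at most $CN\int\kappa\one_{\kappa\ge N^{-2/3}}\dd\mu\lesssim N^{-1/2}$. This
proves \eqref{all}.

For (i)--(iv) we use Lemma \ref{lem:del} with $n=\lceil3A\rceil$, and let $S$ be the
union of the deleted sets. For (i), fix one of the $O(\log N)$ dyadic values of $h$
and let $p=\lceil\log N\rceil$. The expected number of ordered stars with $p$ edges,
all with $\kappa\ge h$, is at most $N\nu_h^p$. After deletion, a vertex with $a\ge p$
such edges therefore satisfies $(a-p)^p\le eN\nu_h^p$. Hence $a\le p+e^2\nu_h$. For
(ii), the expected number of trees with $8$ vertices and strong edges is
$\lesssim N\tau^7$, so none survives the deletion. For (iii) and (iv), the
expectations are bounded by Lemma \ref{lem:mom}. In total $|S|\le CA\log^2N$, and the
probability of failure is at most $N^Ce^{-3A}$.
\end{proof}

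Summing (i) over dyadic $h$, we obtain for every $i\notin S$
\begin{equation}\label{medium}
\sum_{j\notin S:\,ij\text{ medium}}\kappa_{ij}\lesssim N^{-1/2},\qquad
\sum_{j\notin S:\,ij\text{ medium}}\gamma_{ij}\lesssim N^{-1/6}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:4}

We keep the setting of Section \ref{sec:3} until the last step. Put
$D_i=\|\zeta_i\|$ and
\[
\cW=\sum_i\bigl[\log g_0(z_i)-\log g_\tau(Z_i(\tau))\bigr].
\]

\begin{proposition}[One window]\label{prop:win}
There is a constant $C_*$ such that, for all $\tau,A$ as in \eqref{param} and every
window, the following holds with probability at least $1-e^{-A}$:
\[
\cW\le C_*\tau A,\qquad\max_iD_i\lesssim A\theta,\qquad
\frac1N\sum_iD_i^2\lesssim\lambda^2 .
\]
If $\ell=\ell^{\min}$, then on the same event the number of particles that feel the
cutoff during the window is $\lesssim\tau N^{2/3+2\eps}$.
\end{proposition}

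We first control the trajectories by a deterministic argument, on the event of
Proposition \ref{prop:typ}. We then split $\cW$ into three terms and estimate each
of them.

\subsection*{Control of the trajectories}

\emph{Step 1: a bound for all particles.}
Choose a small constant $c_1$ such that Lemma \ref{lem:pair}(b) applies to every
weak edge when $\max_i\|\zeta_i\|\le c_1\tau$. Let $[0,s_1]$ be the largest interval
on which this inequality holds. On it, weak pairs stay in their tubes, hence outside
the regularized region. By \eqref{drift}, $|\dot X_i-V_i|\le CA\theta\le\tau$. Lemma
\ref{lem:pair}(a) then gives $R_{ij}\le C\theta$ for every edge. From \eqref{decomp}
and \eqref{all} we get
\[
\|\zeta_i\|\lesssim N^{-1/2+2\eta}+A\theta+\tau N^{-1/3+2\eta}\lesssim A\theta
\quad\text{on }[0,s_1].
\]
This is $o(\tau)$, so $s_1=\tau$. Using Lemma \ref{lem:pair}(b) once more, we have
\begin{equation}\label{step1}
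D_i\lesssim A\theta,\qquad R_{ij}\le C\theta,\qquad
\sum_{j:\,ij\text{ weak}}R_{ij}\lesssim A\theta N^{-1/3+2\eta}\le N^{-1/2}.
\end{equation}

\emph{Step 2: few edges are mispredicted.}
We call an edge $ij$ \emph{broken} in two cases:
\begin{itemize}
\item it is not weak and has an endpoint in $S$;
\item it is a medium edge in $S^c$ and $D_i+D_j>c_0\sigma_{ij}$.
\end{itemize}
Let $n_i\le CA$ be the number of broken edges at $i$. Each label has at most $6$
unbroken strong edges. Unbroken medium edges satisfy $R_{ij}\le C\kappa_{ij}$ and are
summed by \eqref{medium}. With \eqref{decomp}, \eqref{all} and \eqref{step1}, this
gives for every $i$
\begin{equation}\label{local}
D_i+\sum_{j\ne i}\int|B_{ij}-\bar B_{ij}|\lesssim\theta(1+n_i).
\end{equation}

There are at most $CA|S|$ broken edges of the first kind. We charge each edge of the
second kind to an endpoint $k$ with $D_k\ge c_0\sigma/2$. For such an edge,
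$D_k\ge cN^{-1/3}$ and $\kappa\ge c/(N\tau D_k)$. By \eqref{local}, the first
inequality forces $n_k\ge N^{\eps-o(1)}$. By the second and Proposition
\ref{prop:typ}(i), the number of edges charged to $k$ is
\[
\lesssim1+N\tau^3D_k^2\lesssim n_k\bigl(N^{-\eps}+N\tau^3\theta^2A\bigr)
\lesssim N^{-\eps}n_k .
\]
We sum over $k$ and absorb this contribution. It follows that
\begin{equation}\label{broken}
\sum_in_i\lesssim A^2 .
\end{equation}

\emph{Step 3: regular labels.}
A component of the graph of strong edges in $S^c$, possibly a single vertex, is
called \emph{regular} if $n_i=0$ at each of its vertices and
$\gamma_{ij}\gamma_{ik}\le N^{-\eta}$ for any two distinct adjacent strong edges in
it. Let $G$ be the union of the regular components. By \eqref{broken} and
Proposition \ref{prop:typ}(ii)--(iii), we have
$|G^c|\lesssim A^2+N^{1/3+\eta}\lesssim A^2$. Hence
\begin{equation}\label{irreg}
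\theta\sum_{i\notin G}(1+n_i)\lesssim\theta A^2\le1 .
\end{equation}

No edge at a label $i\in G$ is broken. Therefore \eqref{all}, \eqref{medium} and
\eqref{step1} give
\begin{equation}\label{reg}
\|\xi_i\|+\|\xi_{ij}\|\lesssim N^{-1/2+2\eta},\qquad
\sum_{k:\,ik\text{ not strong}}R_{ik}\lesssim N^{-1/2},\qquad
\sum_k\|d_{ik}\|^2\lesssim\frac1N .
\end{equation}
For the last bound we also used $\kappa^2\le\gamma/(N\tau)$.

We claim that $R_{ij}\le C_1\kappa_{ij}$ for every strong edge of a regular
component. Let $[0,s_1]$ be the largest interval on which all its strong edges
satisfy this bound with $2C_1$ in place of $C_1$. By \eqref{decomp} and \eqref{reg},
on this interval,
\begin{equation}\label{cavity}
\|\xi_{ij}\|+\|\xi'_{ij}\|\lesssim
\lambda+\sum_{k\ne j:\,ik\text{ strong}}\kappa_{ik}.
\end{equation}
For a strong edge $ij$ we have $\lambda/\sigma_{ij}\le CN^{3\eta-\eps}$ and
\[
\kappa_{ik}/\sigma_{ij}\le CN\tau\kappa_{ij}\kappa_{ik}
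\le C(\gamma_{ij}\gamma_{ik})^{1/2}\le CN^{-\eta/2}.
\]
Since $B$ is odd,
\begin{equation}\label{split}
\zeta_i-\zeta_j=2\cI B_{ij}+(\xi_{ij}-\xi_{ji})+(\xi'_{ij}-\xi'_{ji}).
\end{equation}
Thus Lemma \ref{lem:pair}(c) applies and improves $2C_1$ to $C_1$. Hence $s_1=\tau$,
which proves the claim.

If $i,j\in G$ and $ij$ is not strong, the right-hand side of \eqref{cavity} is at
most $C\theta\le CN^{-\eps}\sigma_{ij}$. So Lemma \ref{lem:pair}(c) applies to
\eqref{split} for \emph{every} pair in $G$. We also record that
\begin{equation}\label{squares}
\sum_{i\in G}\|\zeta_i-\xi_i\|^2\lesssim1+\sum_{i\ne k\in G}\kappa_{ik}^2\lesssim1,
\qquad\sum_{i\notin G}D_i^2\lesssim1 .
\end{equation}
The first bound follows from \eqref{decomp}, \eqref{reg} and the claim, and the
second from \eqref{local} and \eqref{irreg}. With \eqref{reg}, they give
$\frac1N\sum_iD_i^2\lesssim\lambda^2$.

Finally, every pair containing a label of $G$ stays in its tube. Such a label can
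therefore feel the cutoff only if it belongs to a close pair. This pair is neither
weak nor broken, so it lies in $S^c$. Proposition \ref{prop:typ}(iv) and
$|G^c|\lesssim A^2$ give the last assertion of Proposition \ref{prop:win}.

\subsection*{Decomposition of $\cW$}
Since $g$ is transported, $g_0(z_i)=g_\tau(\bar z_i(\tau))$. Taylor's formula and
Lemma \ref{lem:g} yield
\begin{equation}\label{taylor}
\Bigl|\cW+\sum_iq_i(\tau)\cdot\zeta_i(\tau)\Bigr|\lesssim\sum_i|\zeta_i(\tau)|^2 .
\end{equation}
Along a characteristic, $(p^x,p^v)=\nabla\log g$ solves
$\dot p^x=-(\nabla E)^\top p^v$ and $\dot p^v=-p^x$. With \eqref{duhamel}, this gives
\[
\frac{\mathrm d}{\mathrm ds}(q_i\cdot\zeta_i)
=q_i\cdot\Bigl(\sum_{j\ne i}B_{ij}-\sE_i-\sE'_i\zeta_i\Bigr).
\]
Consequently
$\sum_iq_i(\tau)\cdot\zeta_i(\tau)=\sum_{i\ne j}H_{ij}+\sum_{i<j}J_{ij}$, where
\begin{align*}
H_{ij}&=\int q_i\cdot\Bigl(\bar B_{ij}-\frac{\sE_i}{N-1}\Bigr),\\
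J_{ij}&=\int\Bigl[(q_i-q_j)\cdot(B_{ij}-\bar B_{ij})
-\frac{q_i\cdot\sE'_i\zeta_i+q_j\cdot\sE'_j\zeta_j}{N-1}\Bigr].
\end{align*}
For a continuous path $\omega:[0,\tau]\to\R^6$, we introduce
\begin{gather*}
L_{ij}[\omega]=\int\Bigl[(q_i-q_j)\cdot\bar B'_{ij}\omega
-\frac{q_i\cdot\sE'_i\omega}{N-1}\Bigr],\qquad
Q_{ij}[\omega]=\frac{\tau^2}N\int\frac{|\omega|^2}{\rho_{ij}^4}
+\frac{|\omega(\tau)|^2}N,\\
\Psi_{ij}[\omega]=-L_{ij}[\omega]+N^\eta Q_{ij}[\omega].
\end{gather*}
The functional $\Psi_{ij}$ is convex and depends only on $(z_i,z_j)$. Since
$|\sE'|\le C\tau$, the bounds \eqref{timeint}--\eqref{classes} give
$|L_{ij}[\omega]|\lesssim\gamma_{ij}\|\omega\|$ and
$Q_{ij}[\omega]\le CN^{1/2-\eps}\gamma_{ij}\|\omega\|^2$. Hence
\begin{equation}\label{Psi}
|\Psi_{ij}[\omega]|\lesssim\lambda\gamma_{ij}\le\kappa_{ij}
\qquad\text{if }\|\omega\|\le\lambda .
\end{equation}
We write $\cW=\cW_1+\cW_2+\cW_3$, with
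\[
\cW_1=-\sum_{i\ne j}H_{ij},\qquad
\cW_2=\sum_{\substack{i,j\in G\\ i\ne j}}\Psi_{ij}[\xi_{ij}],\qquad
\cW_3=\cW-\cW_1-\cW_2 .
\]
Only upper bounds on these terms are needed.

\subsection*{Estimate for $\cW_1$}
We apply Lemma \ref{lem:U} to the kernel $H$, which satisfies $|H|\lesssim\kappa$.
By Lemma \ref{lem:cons}, its integral in the first variable vanishes, and its
integral in the second has modulus $\lesssim\tau N^{-14/9}$.

The operator norm must be bounded with no loss in $N$. Fix $s$ and
$a,b\in L^2(\mu_s)$. By Lemma \ref{lem:g}, $\int|q|^2\mu_s\dd v\le C$, so that
\[
\int|a||q|\mu_s\dd v\le C\Bigl(\int a^2\mu_s\dd v\Bigr)^{1/2},\qquad
\int|b|\mu_s\dd v\le C\Bigl(\int b^2\mu_s\dd v\Bigr)^{1/2}.
\]
On $\Omega_s\times\Omega_s$, both $|B(z-z')|$ and $|\sE(z)|$ are at most
$C|x-x'|^{-2}$, which is locally integrable. Young's convolution inequality and
integration in $s$ give $\|H\|_{\rm op}\le C\tau/N$. Thus, with probability at least
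$1-e^{-3A}$,
\begin{equation}\label{W1}
|\cW_1|\le CA\tau+N^{o(1)}\sqrt{A\tau}.
\end{equation}

\subsection*{Estimate for $\cW_2$}
We separate the particles that create the deviation from those that respond to it.
For a set $\chi$ of labels, put
\[
\cD^\chi(z)=2\sum_{k\in\chi}d(z,z_k),\qquad
\widehat\cD^\chi(z)=\cD^\chi(z)\one_{\|\cD^\chi(z)\|\le\lambda},\qquad
U^\chi=\sum_{\substack{i,j\notin\chi\\ i\ne j}}\Psi_{ij}[\widehat\cD^\chi(z_i)].
\]

First fix $\chi$. Consider the Hilbert space
$\mathcal H=L^2(\mu\otimes(\tau^{-1}\mathrm ds+\delta_\tau);\R^6)$. The elements
$d(\cdot,z_k)$ of $\mathcal H$ are independent and centered. Since
$\|d\|\lesssim\kappa$, Lemma \ref{lem:mom} and the Schur test show that
\eqref{talagrand} applies to them with $M^2\lesssim\tau/N^2$ and
$v\lesssim\tau^2/N^2$. With probability at least $1-e^{-3A}$, we obtain
\begin{equation}\label{Hnorm}
\|\cD^\chi\|_{\mathcal H}^2\lesssim\frac\tau N+\frac{A\tau^2}N+\frac{A^2\tau}{N^2}
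\lesssim N^{-7/6+2\eta}.
\end{equation}

We condition on $(z_k)_{k\in\chi}$ satisfying \eqref{Hnorm}, and consider the kernel
$\Psi_{zz'}[\widehat\cD^\chi(z)]$. By \eqref{Psi} and Lemma \ref{lem:mom}, its partial
integrals and its operator norm are $\lesssim\lambda\tau^2/N$. For its mean, Lemma
\ref{lem:cons} and the evenness of $B'$ give
\[
N^2\Bigl|\int L_{zz'}[\widehat\cD^\chi(z)]\dd\mu(z')\Bigr|
\lesssim N\tau N^{-5/9}\lambda\le1 .
\]
Also $\int\rho_{zz'}(s)^{-4}\dd\mu(z')\le C/\inf\ell\le CN^{2/3-\eps}$, so that
\[
N^{2+\eta}\iint Q_{zz'}[\widehat\cD^\chi(z)]\dd\mu(z)\dd\mu(z')
\le CN^{7/6+\eta-\eps}\|\cD^\chi\|_{\mathcal H}^2\le1 .
\]
Lemma \ref{lem:U} now shows that $|U^\chi|\lesssim\sqrt{A\tau}$, with probability at
least $1-2e^{-3A}$.

Next let $\chi$ be uniform among all sets of labels, and write $\EE_\chi$ for the
average over $\chi$. Define
\[
\widehat\Psi_{ij}=\EE_\chi\bigl[\Psi_{ij}[\widehat\cD^\chi(z_i)]\bigm|
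i,j\notin\chi\bigr].
\]
We always have $|U^\chi|\le N^2$. By Markov's inequality, with probability at least
$1-2N^2e^{-3A}$, the bound on $U^\chi$ fails for a proportion at most $N^{-2}$ of the
sets $\chi$. On this event,
\begin{equation}\label{hatPsi}
\Bigl|\sum_{i\ne j}\widehat\Psi_{ij}\Bigr|=4\,|\EE_\chi U^\chi|\lesssim\sqrt{A\tau}.
\end{equation}

It remains to compare this sum with $\cW_2$. Let $i\in G$. Given $i,j\notin\chi$, we
have $\cD^\chi(z_i)=\xi_{ij}+\sum_{k\ne i,j}\pm d_{ik}$ with independent uniform
signs. By \eqref{reg} and Hoeffding's inequality on a time grid of mesh $N^{-3}$,
the truncation acts with conditional probability at most $\exp(-N^\eta)$. All the
quantities involved are bounded by a fixed power of $N$. Jensen's inequality
therefore gives
\[
\Psi_{ij}[\xi_{ij}]\le\widehat\Psi_{ij}+N^{-2}.
\]
By \eqref{Psi}, the pairs with an endpoint outside $G$ contribute to \eqref{hatPsi}
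a total of modulus
\[
\lesssim\lambda\sum_{i\notin G}\sum_{j\ne i}\gamma_{ij}
\lesssim\lambda N^{1/6-2\eps}\sum_{i\notin G}(1+n_i)\lesssim1 .
\]
Here we used \eqref{classes}, \eqref{all} and \eqref{medium}, then
$\lambda N^{1/6-2\eps}\le\theta$ and \eqref{irreg}. We conclude that
\begin{equation}\label{W2}
\cW_2\lesssim\sqrt{A\tau}.
\end{equation}

\subsection*{Estimate for $\cW_3$}
For every $i$, the bounds \eqref{step1} and \eqref{local} give
\[
\sum_{j\ne i}|J_{ij}|\lesssim\theta(1+n_i)+\tau^2A\theta\lesssim\theta(1+n_i).
\]
By \eqref{irreg}, the terms $J_{ij}$ with an endpoint outside $G$ have total modulus
$\lesssim1$. For $i,j\in G$, we apply Lemma \ref{lem:pair}(c) to \eqref{split}. In
the terms containing $\sE'$ we use $\zeta_i=\xi_{ij}+\xi'_{ij}+\cI B_{ij}$ and
$\tau^2/N\le C\min(\kappa_{ij},\gamma_{ij})$. This yields
\begin{multline*}
|J_{ij}-L_{ij}[\xi_{ij}]-L_{ji}[\xi_{ji}]|\\
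\lesssim Q_{ij}[\xi_{ij}]+Q_{ji}[\xi_{ji}]
+\gamma_{ij}(\|\xi'_{ij}\|+\|\xi'_{ji}\|)+\kappa_{ij}^2(1+u_{ij}^{-1}).
\end{multline*}
In the rest of this step, $i$ and $j$ are distinct labels of $G$. From
\eqref{squares}, $|G|\ge N/2$ and $\|d_{ij}\|\lesssim N^{-1/2}$, we get
\[
\sum_{k=1}^N|\zeta_k(\tau)|^2\lesssim1+\sum_{i,j}Q_{ij}[\xi_{ij}].
\]
We insert these bounds in \eqref{taylor}. All the terms $Q_{ij}$ carry a factor
$N^{o(1)}$, and they are absorbed by the term $N^\eta Q_{ij}$ in $\cW_2$. With
Proposition \ref{prop:typ}(iii), we are left with
\[
\cW_3\lesssim1+\sum_{i,j}\gamma_{ij}\|\xi'_{ij}\| .
\]

We estimate $\xi'_{ij}$ by \eqref{decomp}. If $ik$ is strong, then $k\in G$ and
\[
R_{ik}\le C_1\kappa_{ik}=C_1\sigma_{ik}\gamma_{ik}\le CN^{-1/3}\gamma_{ik}.
\]
Otherwise, Lemma \ref{lem:pair}(b) and \eqref{local} give
$R_{ik}\lesssim\theta(1+n_k)\gamma_{ik}$. Therefore
\begin{align*}
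\sum_{i,j}\gamma_{ij}\|\xi'_{ij}\|\lesssim{}&
N^{-2/3}\sum_{i,j}\gamma_{ij}
+N^{-1/3}\sum_{i,j}\ \sum_{k\in G\setminus\{i,j\}}\gamma_{ij}\gamma_{ik}\\
&+\theta\sum_{k\notin G}(1+n_k)
\sum_{i:\,ik\text{ not strong}}\gamma_{ik}\sum_j\gamma_{ij}.
\end{align*}
The first two terms are $\lesssim1$ by Proposition \ref{prop:typ}(iii). In the last
one, $\sum_j\gamma_{ij}\lesssim N^{1/6}$. The sum of the $\gamma_{ik}$ over $i$ is
$\lesssim N^{-1/6}$ by \eqref{all} and \eqref{medium}, because an edge between $G$
and $S$ is weak. So the last term is $\lesssim1$ by \eqref{irreg}. Hence
$\cW_3\lesssim1$.

Since $A\tau\ge N^\eta/2$, this bound, \eqref{W1} and \eqref{W2} give
$\cW\le C_*A\tau$. The total probability of failure is at most
$e^{-2A}+(1+2N^2)e^{-3A}\le e^{-A}$. Proposition \ref{prop:win} is proved.

\subsection*{Iteration over the windows}
We return to the original time variable and to the initial law $f_0^{\otimes N}$.
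Choose $\tau$ as in \eqref{param} with $n_T=T/\tau$ an integer, and set
\[
t_n=n\tau,\qquad A_n=N^{1/6+\eta}(1+C_*\tau)^n,\qquad0\le n\le n_T .
\]
Then $A_n\le e^{C_*T}A_0$ lies in the range \eqref{param}. Let $\cW^{(n)}$ and
$D_i^{(n)}$ be the quantities of the window starting at $t_n$. Let $\cG_n$ be the
event that, for each $n'<n$, the conclusions of Proposition \ref{prop:win} hold in
the window starting at $t_{n'}$, with $A=A_{n'}$. This event is invariant under
permutations of the labels.

The characteristic flow is uniformly Lipschitz between any two times of $[0,T]$. By
telescoping,
\begin{equation}\label{tele}
\sup_{t\le t_n}|Z_i(t)-\bar Z_i(t)|\le C\sum_{n'<n}D_i^{(n')} .
\end{equation}
On $\cG_n$, the right-hand side is $\lesssim A_0\theta/\tau\le CN^{\eta-\eps}$. In
particular $Z_i(t_n)\in\Omega_{t_n}$ for all $i$. Also on $\cG_n$,
\[
\prod_if_0(Z_i(0))\le\prod_ig_0(Z_i(0))
=\exp\Bigl(\sum_{n'<n}\cW^{(n')}\Bigr)\prod_ig_{t_n}(Z_i(t_n)),
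\]
and the exponent is at most $C_*\tau\sum_{n'<n}A_{n'}=A_n-A_0$. The particle flow is
a volume-preserving bijection, and $(1+|\Omega_0|/N)^N\le e^{|\Omega_0|}$. So for
every Borel set $\Gamma\subset\R^{6N}$,
\begin{equation}\label{dom}
\PP\bigl(\cG_n\cap\{Z(t_n)\in\Gamma\}\bigr)
\le e^{A_n-A_0+|\Omega_0|}\,\mu_{t_n}^{\otimes N}(\Gamma).
\end{equation}
Take for $\Gamma$ the exceptional set of Proposition \ref{prop:win}, which has
measure at most $e^{-A_n}$. We find $\PP(\cG_n\setminus\cG_{n+1})\le Ce^{-A_0}$, and
hence
\[
\PP(\cG_{n_T}^c)\le Cn_Te^{-A_0}\le\exp(-N^{1/6}).
\]
On $\cG_{n_T}$, the bounds \eqref{main:1} follow from \eqref{tele}, Minkowski's
inequality and $\lambda/\tau\le CN^{-1/3+3\eta}$. Summing over the windows also
bounds the number of particles that feel the cutoff.

Finally, let $\widetilde F$ be the law of $Z(T)$ conditioned on $\cG_{n_T}$. It is
symmetric, and by \eqref{dom} its relative entropy with respect to
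$\mu_T^{\otimes N}$ is at most $CA_0$. By superadditivity of entropy, the relative
entropy of its $k$-particle marginal is at most $CkA_0/N$. Pinsker's inequality,
$\|\mu_T-f_T\|_{L^1}\le C/N$ and the bound on $\PP(\cG_{n_T}^c)$ give
\eqref{main:2}. This completes the proof of Theorem \ref{main}.

\section{Conclusion \& Perspectives}

We have derived the Vlasov--Poisson equation on arbitrary bounded time intervals,
for both signs, from a deterministic Hamiltonian system in which a typical particle
never feels the regularization.

Two obstacles separate this result from the same statement for \eqref{newton}. The
first comes from slow pairs. The bound \eqref{dom} does not exclude a group of about
$A$ particles with nearly equal positions and velocities. Lemma \ref{lem:pair}(a)
controls such a group because the cutoff is larger for slow pairs. A constant cutoff
$N^{-2/3+\eps}$ would require a substitute for this lemma. The second obstacle is
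that the likelihood bound is used afresh in every window. This forces
$\theta\ll\tau^2$, and so rules out deflections of order one. To go further, one
should show that the correlations created in one window cannot produce unusually
close encounters in later ones.

\appendix

\section{Proof of Lemma \ref{lem:g}}\label{app:g}
For $\delta\in(0,1)$, the function $f_t^{\,\delta}$ is the composition of
$f_0^{\,\delta}$ with a Lipschitz map. Thus $|\nabla f_t|\le Cf_t^{1-\delta}$. Taking
$\delta=1/2$ gives the first assertion. Since $g_t\ge1/N$, we also get
$|\nabla\log g_t|\le CN^\delta$.

Fix $z$, and put $a=g_t(z)$ and $h=a^\delta$. Since $f_t^{\,\delta}$ is Lipschitz, we
have $f_t\le Ca$ on the ball of radius $h$ around $z$. Take $k\ge1/\delta+3$. By
Taylor's formula and the equivalence of norms on polynomials of degree less than $k$,
\[
|\nabla^2f_t(z)|\le C_k\bigl(h^{-2}a+h^{k-2}\|f_t\|_{C^k}\bigr)\le Ca^{1-2\delta}.
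\]
Hence $|\nabla^2\log g_t|\le CN^{2\delta}$. As $\delta$ is arbitrary, the lemma
follows.

\section{Concentration inequalities}
In this appendix, $z_1,\dots,z_N$ are independent with law $\mu$. The first lemma is
a form of the deletion method \cite{JR}.

\begin{lemma}\label{lem:del}
For each $p$-tuple $\alpha$ of distinct labels, let $Y_\alpha\ge0$ be a function of
$(z_i)_{i\in\alpha}$. Suppose that $\sum_\alpha\EE Y_\alpha\le y$ with $y>0$, and let
$n\ge1$ be an integer. With probability at least $1-e^{-n}$, there is a set $S$ of at
most $pn$ labels such that $\sum_{\alpha\cap S=\emptyset}Y_\alpha\le ey$.
\end{lemma}

\begin{proof}
Consider the sum of $Y_{\alpha_1}\cdots Y_{\alpha_n}$ over pairwise disjoint tuples.
By independence, its expectation is at most $y^n$. If no set $S$ exists, summing
successively over $\alpha_n,\dots,\alpha_1$ shows that it is at least $(ey)^n$.
Markov's inequality concludes.
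\end{proof}

We use Talagrand's inequality \cite{Tal,Bou} in the following form. Let $Y_k$ be
independent, identically distributed and centered in a separable Hilbert space.
Assume $\|Y_k\|\le M$ and $\sup_{\|a\|\le1}\EE\langle a,Y_k\rangle^2\le v$. Then,
with probability at least $1-e^{-t}$,
\begin{equation}\label{talagrand}
\Bigl\|\sum_{k\le n}Y_k\Bigr\|\le C\bigl(M\sqrt n+\sqrt{nvt}+Mt\bigr).
\end{equation}

We also use the inequality of Gin\'e, Lata\l{}a and Zinn \cite[Section 3]{GLZ}. Let
$h$ be a bounded symmetric kernel whose integral in each variable vanishes, and let
$\|h\|_{\rm op}$ be its norm as an operator on $L^2(\mu)$. For $t\ge1$, with
probability at least $1-e^{-t}$,
\begin{equation}\label{glz}
\Bigl|\sum_{i\ne j\le n}h(z_i,z_j)\Bigr|\le
C\Bigl(n\sqrt t\,\|h\|_2+nt\|h\|_{\rm op}
+\sqrt n\,t^{3/2}\sup_z\|h(z,\cdot)\|_2+t^2\|h\|_\infty\Bigr).
\end{equation}
The constants in \eqref{talagrand} and \eqref{glz} are universal.

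\begin{lemma}\label{lem:U}
In the setting of Section \ref{sec:3}, let $h$ be a kernel with $|h|\lesssim\kappa$
whose two partial integrals are bounded in modulus by $N^{-5/3}$. For any fixed set
$I$ of labels, with probability at least $1-e^{-3A}$,
\[
\Bigl|\sum_{i\ne j\in I}h(z_i,z_j)\Bigr|\le N^2\Bigl|\iint h\dd\mu\dd\mu\Bigr|
+CAN\|h\|_{\rm op}+N^{o(1)}\sqrt{A\tau}.
\]
\end{lemma}

\begin{proof}
We may symmetrize $h$. Split it into its mean, two centered functions of one
variable, and a kernel with vanishing partial integrals. By Hoeffding's inequality,
the functions of one variable contribute at most $CN\sqrt{NA}\,N^{-5/3}\le1$, with
probability at least $1-e^{-4A}$.

We apply \eqref{glz} with $t=4A$ to the last kernel. Its four norms are at most a
constant times those of $h$. By Lemma \ref{lem:mom} and \eqref{ranges}, we have
$\sup_z\|h(z,\cdot)\|_2\lesssim\sqrt\tau/N$ and $\|h\|_\infty\lesssim\theta$. The
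three terms other than the operator norm are therefore
\[
\lesssim\sqrt{A\tau}+A^{3/2}\sqrt{\tau/N}+A^2\theta\lesssim\sqrt{A\tau}.\qedhere
\]
\end{proof}

\end{document}
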